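\documentclass[preprint,3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\CONT}{\mathsf{CONT}}
\newcommand{\YC}{\mathsf{YC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\operatorname{fs}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\Ylim}{\operatorname{Ylim}}
\newcommand{\Down}{\mathord{\Downarrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\tn}{\mathbin{\&}}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
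\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Maximality of quantitative FS-domains over continuous \texorpdfstring{\(t\)}{t}-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every continuous \(t\)-norm, pointed quantitative FS-domains form a maximal symmetric monoidal closed full subcategory of the pointed continuous quantitative domains. More precisely, there is a pointed quantitative FS-domain \(U\) such that a pointed continuous quantitative domain \(X\) is quantitative FS if and only if the space of endomaps of \([X,U]\) is continuous. For the G\"odel \(t\)-norm this gives a maximal Cartesian closed category. In contrast, Jung's classification by two maximal categories has no quantitative analogue: over every continuous \(t\)-norm there are continuum many monoidal closed categories of pointed continuous objects, no two of which lie in a common one.
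\end{abstract}
\end{frontmatter}

\section{Introduction}

Once a class of domains is known to be closed under function spaces, one asks whether it can be enlarged. Smyth answered this question for countably based algebraic domains \cite{Smyth1983}. Jung answered it for pointed continuous dcpos: there are exactly two maximal Cartesian closed full subcategories, the FS-domains and the L-domains, and every other one lies in one of them \cite{Jung1990}, \cite[Section~4.3]{AbramskyJung1994}.

For fuzzy orders over a continuous \(t\)-norm \(T\), the Yoneda-complete objects form a symmetric monoidal closed category \cite{LaiZhang2016}, and Cartesian closed subcategories arise from restrictions on hom-values \cite{LaiLuo2025}. Chen and Yang recently introduced quantitative FS-domains \cite{ChenYang2026}. They proved that these objects are continuous and form a symmetric monoidal closed category, which is Cartesian closed precisely when \(T=\min\). Their theorem shows that finite separation is sufficient for well-behaved function spaces. To our knowledge, no converse has been obtained for any continuous \(t\)-norm. The classical argument does not transfer directly, since it uses step functions and other maps defined by cases, and such maps need not preserve a fuzzy order.

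We prove the converse for pointed objects and every continuous \(t\)-norm. There is one pointed quantitative FS-domain \(U_T\) such that, for every pointed continuous quantitative domain \(X\),
\[
 X\text{ is quantitative FS}
 \quad\Longleftrightarrow\quad
 \bigl[[X,U_T],[X,U_T]\bigr]\text{ is continuous}.
\]
Consequently, pointed quantitative FS-domains form the largest monoidal closed full subcategory of pointed continuous objects that contains \(U_T\). In particular, this category is maximal. We also show that the remaining part of Jung's theorem fails for every \(T\): at least continuum many monoidal closed categories are needed to contain all the others. The least element cannot be omitted from the displayed criterion, and we do not settle maximality among unpointed objects.

Our test domains are variants of Lawson's FS-domains of formal balls \cite{Lawson2008}. They have two radius parameters, arranged so that one of them is constant along the underlying order. This allows an FS-domain to contain a rigid infinite configuration, which takes the place of definitions by cases. To extract a finite set, we compare a canonical map with a directed family of maps into an upper part of the test domain. This device appears, for classical domains, in the work of Shen, Ho, Xi and Zhao \cite{ShenHoXiZhao2026} and in Chen's characterization of RB-domains by a test domain \cite{Chen2026}.

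Section~\ref{sec:prelim} collects the background. Section~\ref{sec:test} constructs the test domains, and Section~\ref{sec:char} proves the characterization. Section~\ref{sec:max} deduces maximality and discusses the least element. Section~\ref{sec:many} constructs the incompatible closed categories.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{ChenYang2026,Zhang2024}, with two abbreviations: \emph{monotone} means fuzzy-order-preserving, and \([X,Y]\) always denotes the space of Yoneda-continuous maps.

\subsection{Fuzzy orders, ideals and function spaces}

Fix a continuous \(t\)-norm \(T\), written \(a\tn b\), with residual \(\Rightarrow\). Powers of scalars refer to \(\tn\) when they bound hom-values. A \emph{fuzzy ordered set} is a nonempty set \(X\) with values \(X(x,y)\in[0,1]\) such that \(X(x,x)=1\), \(X(x,y)\tn X(y,z)\leq X(x,z)\), and the relation \(x\leq y\) given by \(X(x,y)=1\) is antisymmetric. It is \emph{pointed} if this order has a least element \(\bot\). A map \(f\) is \emph{monotone} if \(X(x,x')\leq Y(fx,fx')\) for all \(x,x'\).

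A \emph{lower set} is a function \(\lambda\colon X\to[0,1]\) with \(X(x,y)\tn\lambda(y)\leq\lambda(x)\). Put
\[
 \down x=X(-,x),\qquad
 \sub(\lambda,\mu)=\bigwedge_x\bigl(\lambda(x)\Rightarrow\mu(x)\bigr),\qquad
 f_!\lambda=\bigvee_x\lambda(x)\tn Y(-,fx).
\]
The supremum of \(\lambda\), if it exists, is determined by \(X(\sup\lambda,z)=\sub(\lambda,\down z)\). A net \((x_i)\) is \emph{forward Cauchy} if \(\bigvee_i\bigwedge_{i\leq j\leq k}X(x_j,x_k)=1\). It then generates the \emph{ideal} \(\varphi=\liminf_iX(-,x_i)\), and \(\sup\varphi\) is its \emph{Yoneda limit} \(\Ylim_ix_i\). We call \(X\) \emph{complete} if all these limits exist. A monotone map between complete objects is \emph{continuous} if it preserves them. Complete objects and continuous maps form the category \(\YC_T\).

The tensor product \(X\otimes Y\) has hom-values \(X(x,x')\tn Y(y,y')\), and \([X,Y](f,g)=\bigwedge_xY(fx,gx)\). We write \(E_X=[X,X]\).

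\begin{proposition}[{\cite{LaiZhang2016}, \cite[Sections~9 and~14]{Zhang2024}}]\label{prop:facts}
\leavevmode
\begin{enumerate}
\item A lower set \(\varphi\) is an ideal if and only if \(\sub(\varphi,-)\) preserves the zero lower set, binary joins and the scalar multiples \(r\tn(-)\). Direct images of ideals are ideals.
\item If \((x_i)\) generates \(\varphi\), then \(\sub(\varphi,\mu)=\lim_i\mu(x_i)\) for every lower set \(\mu\).
\item \(\YC_T\) is symmetric monoidal closed with tensor \(\otimes\) and internal hom \([X,Y]\). Yoneda limits are computed coordinatewise in \(X\otimes Y\) and pointwise in \([X,Y]\).
\end{enumerate}
\end{proposition}

For complete \(X\), put
\[
 w_X(z,x)=\bigwedge_{\varphi\text{ ideal}}\bigl(X(x,\sup\varphi)\Rightarrow\varphi(z)\bigr),
 \qquad \Down x=w_X(-,x).
\]
We omit the subscript when it is clear. Directly from the definition, \(w\leq X\) and \(X(z',z)\tn w(z,x)\tn X(x,x')\leq w(z',x')\). The object \(X\) is a \emph{continuous quantitative domain}, or is \emph{continuous}, if each \(\Down x\) is an ideal with supremum \(x\). These objects form the full subcategory \(\CONT_T\).

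Retracts of continuous objects are continuous. Indeed, if \(re=\id\) in \(\YC_T\), then \(w(z',ex)\leq w(rz',x)\). Hence \(r_!(\Down ex)\) is an ideal with supremum \(x\) contained in \(\Down x\), and so it equals \(\Down x\).

\subsection{Quantitative FS-domains}

For a monotone \(f\colon X\to X\) and a finite nonempty \(M\subseteq X\), put
\[
 s_M(f)=\bigwedge_{x\in X}\bigvee_{m\in M}X(fx,m)\tn X(m,x),
 \qquad \fs(f)=\bigvee_Ms_M(f).
\]
A complete \(X\) is a \emph{quantitative FS-domain} if \(E_X\) has an ideal \(\eta\leq\fs\) with supremum \(\id_X\). These objects form the full subcategory \(\FS_T\). A subscript \(\bot\) restricts a category to its pointed objects.

\begin{theorem}[{\cite[Section~3]{ChenYang2026}}]\label{thm:CY}
Let \(X\) be complete.
\begin{enumerate}
\item The function \(\fs\) is a lower set on \(E_X\), and \(\fs(f)\leq w(fx,x)\) for all \(f\in E_X\) and \(x\in X\).
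\item \(X\) is quantitative FS if and only if \(\id_X\) is the Yoneda limit of a forward-Cauchy net \((f_i)\) in \(E_X\) with \(\fs(f_i)\to1\).
\item Finite fuzzy ordered sets are quantitative FS, and monotone maps from them to complete objects are continuous.
\item \(\FS_T\subseteq\CONT_T\), and both \(\FS_T\) and \(\FS_{T,\bot}\) are closed under \(\otimes\) and \([-,-]\).
\end{enumerate}
\end{theorem}

\subsection{A Lipschitz normalization}

By the Mostert--Shields theorem \cite[Chapter~5]{KlementMesiarPap2000}, \(T\) is an ordinal sum of \(t\)-norms isomorphic to the product or \L ukasiewicz \(t\)-norm. Gluing these isomorphisms gives an increasing bijection of \([0,1]\) that carries \(T\) to an ordinal sum of affine copies of those two \(t\)-norms. For such a sum, each map \(a\tn(-)\) is continuous and consists of at most three \(1\)-Lipschitz pieces. All the notions above are invariant under isomorphisms of \(t\)-norms. \emph{We therefore assume from now on that}
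\begin{equation}\label{eq:lip}
 |a\tn b-a'\tn b'|\leq|a-a'|+|b-b'|.
\end{equation}
For \(u\in[0,1]\) and \(t\geq0\), write \(u\oplus t=\min\{1,u+t\}\). Then \eqref{eq:lip} gives
\begin{equation}\label{eq:shift}
 r\tn(u\oplus t)\leq(r\tn u)\oplus t,
 \qquad (1-\eps)\tn u\geq u-\eps.
\end{equation}

\subsection{Approximation in continuous objects}

The next two lemmas are forms of known facts \cite{FlaggSunderhaufWagner1996,HofmannWaszkiewicz2011}. We include proofs of the versions that we use.

\begin{lemma}\label{lem:ideal}
Let \(\lambda\) be a lower set on \(X\), and let \((z_i)\) be a net with
\[
 \lambda(z_i)\to1,\qquad \liminf_iX(y,z_i)\geq\lambda(y),\quad\forall y\in X.
\]
Then \(\lambda\) is an ideal, and \(\sub(\lambda,\mu)=\lim_i\mu(z_i)\) for every lower set \(\mu\).
\end{lemma}

\begin{proof}
From \(\mu(z_i)\geq\sub(\lambda,\mu)\tn\lambda(z_i)\) we obtain \(\liminf_i\mu(z_i)\geq\sub(\lambda,\mu)\). From \(\mu(y)\geq X(y,z_i)\tn\mu(z_i)\) we obtain \(\mu(y)\geq\lambda(y)\tn\limsup_i\mu(z_i)\) for all \(y\), so \(\limsup_i\mu(z_i)\leq\sub(\lambda,\mu)\). The limit formula follows, and it shows that Proposition~\ref{prop:facts}(i) applies.
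\end{proof}

A net generating an ideal \(\varphi\) satisfies these hypotheses for \(\lambda=\varphi\), by Proposition~\ref{prop:facts}(ii). Suppose that \(\psi\colon X\to[0,1]\) satisfies \(X(x,x')\tn\psi(x)\leq\psi(x')\). The inequalities \(\psi(x_i)\geq X(x,x_i)\tn\psi(x)\) and the convergence \(\varphi(x_i)\to1\) give
\begin{equation}\label{eq:upper}
 \lim_i\psi(x_i)=\bigvee_x\varphi(x)\tn\psi(x)
\end{equation}
whenever \((x_i)\) generates \(\varphi\). For complete \(X\), we call such a \(\psi\) \emph{open} if \(\psi(\Ylim_ix_i)=\lim_i\psi(x_i)\) for all forward-Cauchy nets. Open functions are closed under finite maxima and minima and, by \eqref{eq:shift}, under \((-)\oplus t\).

\begin{lemma}\label{lem:wb}
Let \(X\) be continuous.
\begin{enumerate}
\item Every open \(\psi\) satisfies \(\psi(x)=\bigvee_mw(m,x)\tn\psi(m)\).
\item Each \(w(z,-)\) is open. In particular, \(w(z,x)=\bigvee_yw(z,y)\tn w(y,x)\).
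\item For every monotone \(f_0\colon X\to X\), there is \(f\in E_X\) with \(f\leq f_0\) pointwise and \(X(z,fx)\geq X(z,f_0y)\tn w(y,x)\) for all \(x,y,z\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:upper} for \(\varphi=\Down x\).

For (ii), let \(\varphi\) be an ideal and put \(\chi=\bigvee_x\varphi(x)\tn\Down x\). Then
\[
 \sub(\chi,\mu)=\sub\bigl(\varphi,\,x\mapsto\sub(\Down x,\mu)\bigr).
\]
By Proposition~\ref{prop:facts}(i), \(\chi\) is an ideal. Taking \(\mu=\down z\) shows that \(\sup\chi=\sup\varphi\). Hence \(w(z,\sup\varphi)\leq\chi(z)\). The reverse inequality follows from \(\varphi\leq\down\sup\varphi\). Now apply \eqref{eq:upper}.

For (iii), put \(fx=\sup\,(f_0)_!\Down x\), so that
\[
 X(fx,z)=\bigwedge_y\bigl(w(y,x)\Rightarrow X(f_0y,z)\bigr).
\]
This map is monotone, and \(f\leq f_0\) because \(w\leq X\). By (ii), \(X(f\sup\varphi,z)=\bigwedge_x(\varphi(x)\Rightarrow X(fx,z))\), so \(f\) is continuous. The last inequality says that \((f_0)_!\Down x\leq\down fx\).
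\end{proof}

\section{Test domains}\label{sec:test}

This section embeds every closed subset of the Hilbert cube, with its coordinatewise fuzzy order, in a pointed quantitative FS-domain. These domains are then combined into one object.

\subsection{Formal balls with two parameters}

Let \(Q=[0,1]^{\N}\), with coordinates numbered from \(0\). For \(t\geq0\), put
\[
 D_t(\xi,\eta)=\bigwedge_{n\in\N}\bigl(\xi_n\Rightarrow(\eta_n\oplus(n+1)t)\bigr).
\]
By \eqref{eq:shift}, \(D_t(\xi,\eta)\tn D_{t'}(\eta,\zeta)\leq D_{t+t'}(\xi,\zeta)\). For \((s,t)\in\mathbb R^2\), define
\[
 c(s,t)=
 \begin{cases}
  1,&s=t=0,\\
  1-t/s,&s>0\text{ and }0\leq t\leq s,\\
  0,&\text{otherwise}.
 \end{cases}
\]
For \(0<r\leq1\), the set \(\{c\geq r\}\) is the closed convex cone \(\{s\geq0,\ 0\leq t\leq(1-r)s\}\). Hence \(c(s,t)\wedge c(s',t')\leq c(s+s',t+t')\).

\begin{definition}
For a nonempty closed set \(C\subseteq Q\), let \(B=B(C)=\{\bot\}\cup(C\times(0,1]^2)\). Put \(B(\bot,p)=1\) for all \(p\), and \(B(p,\bot)=0\) for \(p\neq\bot\). For the remaining pairs put
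\[
 B\bigl((\xi,\sigma,\tau),(\eta,\sigma',\tau')\bigr)
 =c(\sigma'-\sigma,\tau'-\tau)\wedge D_{\tau'-\tau}(\xi,\eta),
\]
which is read as \(0\) if \(\tau'<\tau\). We topologize \(B\) by making \(\bot\) isolated and using the product topology elsewhere.
\end{definition}

The two triangle inequalities above show that \(B\) is a pointed fuzzy ordered set. Its hom-function is upper semicontinuous, since \(B(p,q)\geq r\) is a closed condition for \(r>0\). For \(p=(\xi,\sigma,\tau)\), the definition gives three properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item If \(B(p,q)>0\), then \(q=(\eta,\sigma',\tau')\) with \(\sigma'\geq\sigma\) and \(\tau'\geq\tau\).
\item If \(p\leq(\eta,\sigma',\tau')\), then \(\tau'=\tau\).
\item \(B(p,(\eta,\sigma',\tau))\leq D_0(\xi,\eta)\), with equality if \(\sigma'=\sigma\).
\end{enumerate}
Thus \(\tau\) is constant along the underlying order away from \(\bot\), and no tolerance is available at constant \(\tau\). The parameter \(\sigma\) serves to make changes of \(\tau\) possible at degrees arbitrarily close to \(1\).

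\begin{proposition}\label{prop:ball}
Every forward-Cauchy net in \(B(C)\) converges topologically, and its limit is its Yoneda limit. Moreover, \(B(C)\) is a quantitative FS-domain.
\end{proposition}

\begin{proof}
Let \((p_i)\) be forward Cauchy and not eventually \(\bot\). By (B1), eventually \(p_i=(\xi^i,\sigma_i,\tau_i)\) with \(\sigma_i\) and \(\tau_i\) nondecreasing. Let \(\sigma,\tau>0\) be their limits. Given \(\eps>0\), all sufficiently late \(j\leq k\) satisfy
\[
 \xi^j_n-\eps\leq\xi^k_n+(n+1)(\tau_k-\tau_j).
\]
Hence \(\limsup_j\xi^j_n\leq\liminf_k\xi^k_n\) for every \(n\), and \((p_i)\) converges to some \(p\in B\).

Upper semicontinuity gives \(B(p_j,p)\geq\limsup_kB(p_j,p_k)\), so \(B(p_j,p)\to1\). Therefore \(\liminf_jB(p_j,q)\geq B(p,q)\) for every \(q\). Upper semicontinuity also gives \(\limsup_jB(p_j,q)\leq B(p,q)\). Thus \(p=\Ylim_ip_i\).

For \(0<\eps<1/4\), define
\[
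 g_\eps(\xi,\sigma,\tau)=(\xi,\sigma-\eps,\tau-\eps^2)
 \quad\text{if }\sigma>\eps\text{ and }\tau>\eps^2,
\]
and send all other points to \(\bot\). By (B1), \(g_\eps\) is monotone. It is continuous because \(\sigma\) and \(\tau\) eventually increase to their limits along forward-Cauchy nets. For \(\delta<\eps\),
\[
 E_B(g_\eps,g_\delta)\geq c(\eps-\delta,\eps^2-\delta^2)=1-\eps-\delta.
\]
As \(\eps\downarrow0\), the net \((g_\eps)\) is therefore forward Cauchy, and its pointwise limit is \(\id_B\).

For \(p=(\xi,\sigma,\tau)\) in the compact set \(C\times[\eps,1]\times[\eps^2,1]\), put \(m_p=(\xi,\sigma-\eps/2,\tau-\eps^2/2)\). Let \(q\) be sufficiently near \(p\), with \(g_\eps q\neq\bot\). The parameter increments from \(g_\eps q\) to \(m_p\) and from \(m_p\) to \(q\) are both near \((\eps/2,\eps^2/2)\). So both \(c\)-factors are at least \(1-2\eps\), and both \(\tau\)-increments are at least \(\eps^2/4\). Both \(D\)-factors are then \(1\), since only the finitely many coordinates with \(n+1<4/\eps^2\) impose conditions. By compactness, finitely many \(m_p\), together with \(\bot\), witness \(\fs(g_\eps)\geq1-4\eps\). Apply Theorem~\ref{thm:CY}(ii).
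\end{proof}

By \eqref{eq:shift} and Proposition~\ref{prop:ball}, the following function on \(B(C)\) is open:
\begin{equation}\label{eq:pi}
 \pi(\bot)=0,\qquad\pi(\xi,\sigma,\tau)=\xi_0\oplus\tau.
\end{equation}

\subsection{A single test domain}

For \(r\in[0,1]\), let \(P_r=\{\bot,0,1\}\) have least element \(\bot\), with \(P_r(0,1)=r\) and \(P_r(1,0)=P_r(0,\bot)=P_r(1,\bot)=0\). Define
\[
 U_T=\prod_CB(C)\times\prod_{r\in[0,1]}P_r,
\]
where \(C\) ranges over the nonempty closed subsets of \(Q\), and hom-values are infima over the factors.

\begin{proposition}\label{prop:U}
\(U_T\) is a pointed quantitative FS-domain, and each of its factors is a retract of it.
\end{proposition}

\begin{proof}
Write \(U=U_T=\prod_\lambda A_\lambda\). Let \((x_i)\) be forward Cauchy in \(U\), with coordinatewise Yoneda limit \(x\). Then \(U(x_j,x)\geq\bigwedge_{k\geq j}U(x_j,x_k)\to1\), while \(\limsup_jU(x_j,z)\leq U(x,z)\) by considering each factor. Hence \(x=\Ylim_ix_i\), so \(U\) is complete with coordinatewise limits. Each projection has a continuous section, obtained by inserting least elements.

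Choose a net \((g^\lambda_i)\) on each \(A_\lambda\) as in Theorem~\ref{thm:CY}(ii). For a finite set \(I\) of factors and a choice \((i_\lambda)_\lambda\) of an index for every factor, let \(g\) act as \(g^\lambda_{i_\lambda}\) on \(A_\lambda\) for \(\lambda\in I\), and as the constant \(\bot\) on the other factors. Order these data by inclusion and coordinatewise. The resulting net is forward Cauchy with limit \(\id_U\). Products of separating sets give \(\fs(g)\geq(\bigwedge_{\lambda\in I}\fs(g^\lambda_{i_\lambda}))^2\), which tends to \(1\).
\end{proof}

\section{From function spaces to finite separation}\label{sec:char}

We first reduce finite separation to a condition on finite partitions. We then obtain such partitions from continuity of the spaces \(E_{[X,B(C)]}\).

\subsection{A criterion by finite partitions}

Call \(f\in E_X\) \emph{\(\eps\)-uniform} if \(X\) has a finite partition such that \(X(fx,x')\geq1-\eps\) whenever \(x\) and \(x'\) lie in the same cell. This is a quantitative form of uniform approximation \cite{JungSunderhauf1998}. For such \(f\),
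\begin{equation}\label{eq:cells}
 \fs(f\circ f)\geq1-2\eps.
\end{equation}
Indeed, choose a representative in each cell. If \(x_0\) represents the cell of \(x\), then \(X(ffx,fx_0)\geq X(fx,x_0)\geq1-\eps\) and \(X(fx_0,x)\geq1-\eps\).

The next proof adapts the classical fact that squares of finitely separated maps are way below the identity \cite{Jung1990}.

\begin{proposition}\label{prop:criterion}
Let \(X\) be continuous. Suppose that \((f_i)\) is a net in \(E_X\) such that \(f_i\) is \(\eps_i\)-uniform, \(\eps_i\to0\), and
\begin{equation}\label{eq:near}
 \liminf_iX(z,f_ix)\geq w(z,x),\qquad\forall x,z\in X.
\end{equation}
Then \(X\) is a quantitative FS-domain.
\end{proposition}

\begin{proof}
Put \(g_i=f_i\circ f_i\) and \(e_i=g_i\circ g_i\). Since \(X(z,f_if_ix)\geq X(z,f_iy)\tn X(y,f_ix)\), Lemma~\ref{lem:wb}(ii) shows that \eqref{eq:near} passes to \((g_i)\), and then to \((e_i)\). By \eqref{eq:cells}, \(\fs(g_i)\to1\). Since \(E_X(e_i,g_i)\geq\fs(g_i)\) and \(\fs\) is a lower set, also \(\fs(e_i)\to1\).

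Fix \(i\), a number \(s<\fs(g_i)\), and \(M\) with \(s_M(g_i)>s\). For each \(x\), choose \(m\in M\) with \(X(g_ix,m)\geq s\) and \(X(m,x)\geq s\). Then
\[
 X(e_ix,e_jx)\geq X(e_ix,g_im)\tn X(g_im,e_jm)\tn X(e_jm,e_jx)
 \geq s\tn X(g_im,e_jm)\tn s.
\]
By \eqref{eq:near} and Theorem~\ref{thm:CY}(i), \(\liminf_jX(g_im,e_jm)\geq w(g_im,m)\geq s\). As \(M\) is finite, \(\liminf_jE_X(e_i,e_j)\geq s^3\).

The lower set \(\eta=\liminf_jE_X(-,e_j)\) therefore satisfies \(\eta(e_i)\to1\). By Lemma~\ref{lem:ideal}, it is an ideal and \(\sub(\eta,\fs)=\lim_j\fs(e_j)=1\). Let \(e=\sup\eta\). From \(\eta\leq\fs\leq E_X(-,\id_X)\) we obtain \(e\leq\id_X\). Conversely, \(E_X(e_j,e)\geq\eta(e_j)\to1\), so \(X(z,ex)\geq w(z,x)\) for all \(z\). Hence \(x\leq ex\), and \(e=\id_X\).
\end{proof}

\subsection{Approximating a sequence of open functions}

Until Theorem~\ref{thm:char}, we assume the following.
\begin{enumerate}[label=\textup{(H)}]
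\item \(X\) is pointed and continuous, and \(E_{[X,B(C)]}\) is continuous for every nonempty closed \(C\subseteq Q\).
\end{enumerate}
The next estimate is the main step. Inequality (a) holds without any error, and one finite set \(M\) serves for all coordinates in (c).

\begin{proposition}\label{prop:key}
Let \((\psi_n)_{n\in\N}\) be open functions on \(X\), put \(\psi(x)=(\psi_n(x))_n\), and let \(K\) be the closure of \(\psi(X)\) in \(Q\). Let \(F\subseteq X\) be finite, \(N\in\N\) and \(\eps>0\). There are a map \(v\colon X\to K\) and a finite nonempty set \(M\subseteq X\) such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X(x,x')\tn v(x)_n\leq v(x')_n\) for all \(x,x'\in X\) and \(n\in\N\);
\item \(v(x)_n\geq\psi_n(x)-\eps\) for all \(x\in F\) and \(n\leq N\);
\item \(v(x)_n\leq\eps+\max_{m\in M}w(m,x)\tn\psi_n(m)\) for all \(x\in X\) and \(n\in\N\).
\end{enumerate}
\end{proposition}

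\begin{proof}
\emph{The closed set.}
We use points of \(Q\) of the form \((u;A;\alpha,\beta;\xi)\). Here \(u\) is coordinate \(0\). The \emph{label} \(A\subseteq\{\star\}\cup\mathbb Z/3\) is recorded in coordinates \(1,\dots,4\), with value \(1\) for members and \(1/2\) for nonmembers. The numbers \(\alpha,\beta\) are coordinates \(5,6\), and \(\xi\in Q\) lists the remaining coordinates. For \(n\in\N\cup\{\infty\}\), put
\[
 \alpha_n=1-2^{-n-1},\qquad\beta_n=\tfrac12+2^{-n-1}.
\]
Let \(\xi^{n,u}\in Q\) have value \(u\) at \(n\) and value \(1\) elsewhere, so that \(\xi^{\infty,u}\) is the constant sequence \(\mathbf1\). Let \(C\) consist of the points
\begin{align*}
 \mathbf a(\xi)&=(0;\{\star\};\tfrac12,\tfrac12;\xi),&
 \mathbf l_{n,j}&=(0;\{j\};\alpha_n,\beta_n;\mathbf0),\\
 \mathbf b_{n,j}(u)&=(u;\{\star,j,j+1\};\alpha_{n+1},\beta_n;\xi^{n,u}),&
 \mathbf d(u)&=(u;\{\star,0,1,2\};1,1;\mathbf1).
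\end{align*}
Here \(\xi\in K\), \(u\in[0,1]\), \(n\in\N\cup\{\infty\}\) and \(j\in\mathbb Z/3\). When \(n\) is finite we require \(j\equiv n\pmod3\) and omit \(j\) from the notation. The set \(C\) is closed. In the coordinatewise order,
\begin{equation}\label{eq:zigzag}
 \mathbf l_{k,i}\leq\mathbf b_{n,j}(u)\ \Longrightarrow\ n\leq k\leq n+1.
\end{equation}
For finite \(n\), we also have \(\mathbf l_n,\mathbf l_{n+1}\leq\mathbf b_n(u)\), and \(\mathbf a(\xi)\leq\mathbf b_n(u)\) if and only if \(\xi_n\leq u\).

Put \(B=B(C)\) and \(Z=[X,B]\), and fix \(0<\delta<\min\{\eps/3,1/32\}\). By (B3) and Proposition~\ref{prop:ball}, the formulas
\[
 h(x)=(\mathbf a(\psi(x)),1,\delta),\qquad
 h_n(x)=(\mathbf b_n(\psi_n(x)),1,\delta),\qquad
 k_n(x)=(\mathbf l_n,1,\delta)
\]
define elements of \(Z\). They satisfy
\begin{equation}\label{eq:source}
 h\leq h_n,\qquad k_n\leq h_n,\qquad k_{n+1}\leq h_n,\qquad Z(k_0,k_n)\geq\tfrac12.
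\end{equation}

\emph{A directed family above evaluation.}
The object \(G=[X\otimes Z,B]\) is isomorphic to \(E_Z\), so it is continuous by (H). Let \(\iota\in G\) be evaluation, \(\iota(x,g)=g(x)\). For a finite nonempty \(M\subseteq X\), put
\[
 \omega_M(x,g)=\max_{m\in M}w(m,x)\tn\pi(g(m)),
\]
with \(\pi\) as in \eqref{eq:pi}. This is an open function on \(X\otimes Z\). Define
\[
 \Psi_M(x,g)=
 \begin{cases}
  \bot,&g(x)=\bot,\\
  (\mathbf d(\omega_M(x,g)),\sigma,\tau),&g(x)=(\zeta,\sigma,\tau).
 \end{cases}
\]
This map is monotone: monotonicity of \(\iota\) bounds the \(c\)-factor, and openness of \(\omega_M\) bounds the \(D\)-factor. It is continuous by Proposition~\ref{prop:ball}.

The family \((\Psi_M)\) increases with \(M\). By Lemma~\ref{lem:wb}(i), \(\omega_M(x,g)\) increases to \(\pi(g(x))\). Since \(\zeta\leq\mathbf d(\zeta_0\oplus\tau)\) for all \(\zeta\in C\), we have \(\iota\leq\Ylim_M\Psi_M\). Hence
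\begin{equation}\label{eq:above}
 w_G(\Phi,\iota)\leq\bigvee_MG(\Phi,\Psi_M),\qquad\forall\Phi\in G.
\end{equation}

A net generating \(\Down\iota\) converges to \(\iota\) pointwise in the topology of \(B\), and \(w_G(-,\iota)\) tends to \(1\) along it. We can therefore choose a member \(\Phi\) of this net with the following properties:
\begin{itemize}
\item \(w_G(\Phi,\iota)>1-\delta\);
\item \(\Phi(\bot_X,h)\neq\bot\) and \(\Phi(\bot_X,k_0)\neq\bot\);
\item for \(x\in F\), the coordinates \(0,\dots,N+7\) of the \(C\)-components of \(\Phi(x,h)\) and \(h(x)\) differ by at most \(\eps\).
\end{itemize}
Then \(G(\Phi,\iota)>1-\delta\). By \eqref{eq:above}, we may fix \(M\) with \(G(\Phi,\Psi_M)>1-\delta\).

\emph{Constancy of \(\tau\).}
Let \(g\) range over \(h\), the \(h_n\) and the \(k_n\). By \eqref{eq:source} and (B1), no \(\Phi(x,g)\) is \(\bot\). The relations
\[
 (\bot_X,h)\leq(x,h)\leq(x,h_n)\geq(x,k_n)
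\]
and (B2) show that all \(\Phi(x,g)\) have the same \(\tau\)-component. Write \(\phi(x,g)\in C\) for their \(C\)-components. By (B3),
\begin{equation}\label{eq:exact}
 X(x,x')\tn Z(g,g')\leq D_0\bigl(\phi(x,g),\phi(x',g')\bigr).
\end{equation}
Moreover, \eqref{eq:shift} gives
\begin{equation}\label{eq:bound}
 B\bigl(\Phi(x,g),(\eta,1,\delta)\bigr)\geq1-\delta
 \quad\Longrightarrow\quad
 \phi(x,g)_n\leq\eta_n+(n+2)\delta,\quad\forall n\in\N.
\end{equation}

\emph{Rigidity.}
Fix \(x\), and apply \eqref{eq:bound} with \((\eta,1,\delta)=g(x)\). In coordinates \(1,\dots,6\) the error is less than \(1/4\). Hence the label of \(\phi(x,g)\) is contained in that of \(g(x)\). It follows that \(\phi(x,h)=\mathbf a(v(x))\) for some \(v(x)\in K\), and that \(\phi(x,k_n)\) has the form \(\mathbf l_{k,j}\) with \(j\equiv n\). The \(\alpha\)-coordinate of \(\phi(x,k_0)\) is less than \(\alpha_1=3/4\), so \(\phi(x,k_0)=\mathbf l_0\).

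Suppose that \(\phi(x,k_n)=\mathbf l_n\). By \eqref{eq:source} and \eqref{eq:exact}, the point \(\phi(x,h_n)\) lies above \(\mathbf a(v(x))\), \(\mathbf l_n\) and \(\phi(x,k_{n+1})\). Its label is therefore exactly \(\{\star,n,n+1\}\), and it has the form \(\mathbf b_{n',j}(u)\) with \(j\equiv n\). By \eqref{eq:zigzag}, \(n'\leq n\leq n'+1\). Thus \(n'\) is finite and congruent to \(n\) modulo \(3\), so \(n'=n\). A second application of \eqref{eq:zigzag} shows that \(\phi(x,k_{n+1})\) is \(\mathbf l_n\) or \(\mathbf l_{n+1}\), and its label selects \(\mathbf l_{n+1}\). By induction, for every \(n\in\N\),
\[
 \phi(x,h_n)=\mathbf b_n(u_n(x))\quad\text{for some }u_n(x)\geq v(x)_n.
\]

Now (a) follows from \eqref{eq:exact} with \(g=g'=h\), and (b) follows from the choice of \(\Phi\). Finally, apply \eqref{eq:bound} in coordinate \(0\), with \((\eta,1,\delta)=\Psi_M(x,h_n)\). Since \(\pi(h_n(m))=\psi_n(m)\oplus\delta\),
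\[
 v(x)_n\leq u_n(x)\leq\omega_M(x,h_n)+2\delta
 \leq\max_{m\in M}w(m,x)\tn\psi_n(m)+3\delta.
\]
This proves (c).
\end{proof}

\subsection{Recovering endomaps}

Let \(\overline X\) be the closure of \(\{\Down x:x\in X\}\) in the compact space \([0,1]^X\). Its elements are lower sets, since this is a closed condition. For \(\xi\in\overline X\), define the lower set
\[
 \xi^\circ(z)=\bigvee_yw(z,y)\tn\xi(y)\leq\xi(z).
\]
The next lemma plays the role of Lawson compactness.

\begin{lemma}\label{lem:lawson}
For every \(\xi\in\overline X\), the lower set \(\xi^\circ\) is an ideal.
\end{lemma}

\begin{proof}
Let \(z_1,\dots,z_k\in X\) with \(k\geq1\), and let \(\eps>0\). By Lemma~\ref{lem:ideal}, it suffices to find \(z\) with
\begin{equation}\label{eq:goal}
 \xi^\circ(z)>1-5\eps,\qquad X(z_i,z)>\xi^\circ(z_i)-5\eps,\quad1\leq i\leq k.
\end{equation}
Choose \(y_i\) such that \(t_i=w(z_i,y_i)\tn\xi(y_i)\) exceeds \(\xi^\circ(z_i)-\eps\). Put
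\[
 \psi_i=w(z_i,-)\quad(1\leq i\leq k),\qquad
 \psi_0=\min_{1\leq i\leq k}\bigl(\psi_i\oplus(1-t_i)\bigr),
\]
and \(\psi_n=0\) for \(n>k\). Apply Proposition~\ref{prop:key} with \(F=\{y_1,\dots,y_k\}\) and \(N=k\).

Suppose that \(w(y_i,x)>\xi(y_i)-\eps\) for all \(i\). By (a), (b) and \eqref{eq:lip},
\[
 v(x)_i\geq X(y_i,x)\tn v(y_i)_i\geq t_i-2\eps.
\]
The equation defining \(\psi_0\) persists on the closure \(K\), so \(v(x)_0\geq1-2\eps\). By (c),
\[
 \max_{m\in M}w(m,x)\tn\psi_0(m)\geq1-3\eps.
\]
The point \(\xi\) lies in the closure of the set of \(\Down x\) for such \(x\). Hence some \(m\in M\) satisfies \(\xi(m)\tn\psi_0(m)\geq1-3\eps\). Thus \(\xi(m)\geq1-3\eps\) and \(w(z_i,m)\geq t_i-3\eps\).

A sufficiently late member \(z\) of a net generating \(\Down m\) satisfies \(w(z,m)>1-\eps\) and \(X(z_i,z)>w(z_i,m)-\eps\) for all \(i\). This gives \eqref{eq:goal}.
\end{proof}

We next pass from countably many coordinates to all of them. No countability assumption on \(X\) is needed.

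\begin{lemma}\label{lem:global}
For every finite nonempty \(F\subseteq X\) and every \(\eps>0\), there are a map \(v\colon X\to\overline X\) and a finite partition of \(X\) such that
\begin{enumerate}
\item \(X(x,x')\tn v(x)(z)\leq v(x')(z)\) for all \(x,x',z\in X\);
\item \(v(x)(z)\geq w(z,x)-\eps\) for all \(x,z\in F\);
\item \(v(x)(z)\leq X(z,x')+2\eps\) for all \(z\in X\), whenever \(x\) and \(x'\) lie in the same cell.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(L\subseteq X\) and \(k\geq1\), consider the pairs \((v,\kappa)\) in the compact space \(\overline X^X\times\{1,\dots,k\}^X\), and regard the fibres of \(\kappa\) as cells. Let \(\Sigma_k(L)\) be the set of pairs satisfying (ii), and satisfying (i) and (iii) for all \(z\in L\). This set is closed.

Let \(L=\{z_n:n\in\N\}\) be countable, with \(F\subseteq\{z_0,\dots,z_N\}\). Apply Proposition~\ref{prop:key} to \(\psi_n=w(z_n,-)\). By compactness, \(K\) is the image of \(\overline X\) under \(\xi\mapsto(\xi(z_n))_n\). So the resulting map lifts to a map \(v\colon X\to\overline X\). Partition \(X\) into finitely many cells on each of which every \(w(m,-)\), \(m\in M\), varies by at most \(\eps\). For \(x,x'\) in one cell, (c) gives
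\[
 v(x)(z_n)\leq2\eps+\max_{m\in M}w(m,x')\tn w(z_n,m)\leq2\eps+X(z_n,x').
\]
Thus \(\Sigma_k(L)\neq\varnothing\) for some \(k\).

Suppose that \(\Sigma_k(X)\) is empty for every \(k\). By compactness, there are finite sets \(L_k\) with \(\Sigma_k(L_k)=\varnothing\). The countable set \(F\cup\bigcup_kL_k\) then contradicts the preceding paragraph.
\end{proof}

\begin{theorem}\label{thm:char}
Let \(T\) be a continuous \(t\)-norm and let \(X\) be a pointed continuous quantitative domain. The following are equivalent:
\begin{enumerate}
\item \(X\) is a quantitative FS-domain;
\item \(\bigl[[X,U_T],[X,U_T]\bigr]\) is continuous;
\item \(\bigl[[X,B(C)],[X,B(C)]\bigr]\) is continuous for every nonempty closed \(C\subseteq Q\).
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:U} and Theorem~\ref{thm:CY}(iv) give (i)\(\Rightarrow\)(ii). Each space in (iii) is a retract of the space in (ii), so (ii)\(\Rightarrow\)(iii).

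Assume (iii), so that (H) holds. Given \(F\) and \(\eps\), take \(v\) and a partition from Lemma~\ref{lem:global}. By Lemma~\ref{lem:lawson}, we may define
\[
 f_0(x)=\sup v(x)^\circ.
\]
Lemma~\ref{lem:global}(i) gives \(X(x,x')\leq\sub(v(x)^\circ,v(x')^\circ)\), so \(f_0\) is monotone. Let \(x,x'\) lie in one cell, and let \((z_i)\) generate \(v(x)^\circ\). Then \(v(x)(z_i)\to1\), and Lemma~\ref{lem:global}(iii) gives
\[
 X(f_0x,x')=\lim_iX(z_i,x')\geq1-2\eps.
\]

Let \(f=f_{F,\eps}\in E_X\) be obtained from \(f_0\) by Lemma~\ref{lem:wb}(iii). Since \(f\leq f_0\), the map \(f\) is \(2\eps\)-uniform. For \(x,z\in X\) and \(y,y'\in F\),
\begin{align*}
 X(z,fx)&\geq X(z,f_0y')\tn w(y',x)\\
 &\geq w(z,y)\tn v(y')(y)\tn w(y',x)\\
 &\geq w(z,y)\tn w(y,y')\tn w(y',x)-\eps.
\end{align*}
Two applications of Lemma~\ref{lem:wb}(ii) show that the net \((f_{F,\eps})\) satisfies \eqref{eq:near} as \(F\) increases and \(\eps\downarrow0\). Proposition~\ref{prop:criterion} now gives (i).
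\end{proof}

\section{Maximality}\label{sec:max}

Subcategories are assumed closed under isomorphisms. A full subcategory \(\mathsf C\) of \(\YC_T\) is \emph{monoidal closed} if it contains the singleton, is closed under \(\otimes\), and each functor \(-\otimes X\) on \(\mathsf C\) has a right adjoint. We do not assume that this adjoint is \([X,-]\).

\subsection{Internal homs and the maximality theorem}

The following is an analogue of Smyth's identification of exponentials \cite{Smyth1983}.

\begin{lemma}\label{lem:smyth}
Let \(\mathsf C\) be a monoidal closed full subcategory of \(\YC_T\) such that every \(P_r\) is a retract of an object of \(\mathsf C\). Then \([X,Y]\in\mathsf C\) whenever \(X,Y\in\mathsf C\) and \(Y\) is pointed.
\end{lemma}

\begin{proof}
Let \(H\) be the internal hom in \(\mathsf C\), and let \(j\colon H\to H'=[X,Y]\) be the transpose of its counit. Composition with \(j\) is a bijection \(\YC_T(A,H)\to\YC_T(A,H')\) for every \(A\in\mathsf C\). Taking the singleton for \(A\) shows that \(j\) is bijective.

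Let \(h,k\in H\) and \(r=H'(jh,jk)\). Since \(H'\) is pointed, the assignments \(\bot\mapsto\bot\), \(0\mapsto jh\) and \(1\mapsto jk\) define a continuous map \(P_r\to H'\). Compose it with a retraction \(A\to P_r\), lift the composite through \(j\), and restrict along the section. This gives a monotone map \(P_r\to H\) with \(0\mapsto h\) and \(1\mapsto k\). Hence \(H(h,k)\geq r\), and \(j\) is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:max}
Let \(T\) be a continuous \(t\)-norm. If a monoidal closed full subcategory of \(\CONT_T\) contains \(U_T\), then all its pointed objects are quantitative FS-domains. Consequently, \(\FS_{T,\bot}\) is the largest monoidal closed full subcategory of \(\CONT_{T,\bot}\) containing \(U_T\). In particular, it is a maximal monoidal closed full subcategory of \(\CONT_{T,\bot}\).
\end{theorem}

\begin{proof}
Let \(X\) be a pointed object of such a subcategory. By Proposition~\ref{prop:U}, Lemma~\ref{lem:smyth} applies. The subcategory therefore contains the pointed object \(Z=[X,U_T]\), and then also \([Z,Z]\). Thus \([Z,Z]\) is continuous, and \(X\) is quantitative FS by Theorem~\ref{thm:char}. Finally, \(\FS_{T,\bot}\) is monoidal closed by Theorem~\ref{thm:CY}(iv), and it contains \(U_T\).
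\end{proof}

\begin{corollary}
For the G\"odel \(t\)-norm, \(\FS_{T,\bot}\) is a maximal Cartesian closed full subcategory of \(\CONT_{T,\bot}\).
\end{corollary}

\begin{proof}
Here \(\otimes\) is the Cartesian product \(\times\). Let \(\mathsf C\) be a Cartesian closed full subcategory of \(\CONT_{T,\bot}\) containing \(\FS_{T,\bot}\). The proof of Lemma~\ref{lem:smyth} applies to the comparison map from a binary product in \(\mathsf C\) to \(X\times Y\), and shows that it is an isomorphism. Hence \(\mathsf C\) is monoidal closed, and Theorem~\ref{thm:max} applies.
\end{proof}

\subsection{The role of the least element}

The least element of \(X\) was used in Proposition~\ref{prop:key} to keep \(\tau\) constant. Without it, the criterion can fail for every choice of FS test domain.

\begin{example}\label{ex:unpointed}
Let \(T=\min\) and \(r_n=\frac12-2^{-n-2}\) for \(n\in\N\cup\{\infty\}\). Let \(X\) consist of a Boolean-valued chain \(y_0<y_1<\dots<y_\infty\) and a point \(*\), with \(X(*,y_n)=r_n\) and \(X(y_n,*)=0\). The only nonprincipal ideal is \(\chi=\bigvee_{n<\infty}\down y_n\), and its supremum is \(y_\infty\). It follows that \(\Down y_\infty=\chi\) and \(\Down x=\down x\) for \(x\neq y_\infty\). Thus \(X\) is continuous.

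If \(\fs(f)>1/2\), then \(f(*)=*\) and \(f(y_n)=y_k\) for some \(k\leq n\). Monotonicity forces \(r_k\geq r_n\), so \(f=\id_X\). But \(\fs(\id_X)=0\). Hence \(X\) is not quantitative FS.

Nevertheless, \(Z=[X,Y]\) is quantitative FS for every \(Y\in\FS_T\), so \([Z,Z]\) is continuous. To see this, take a net \((g_i)\) on \(Y\) as in Theorem~\ref{thm:CY}(ii), and finite sets \(M_i\) with \(s_{M_i}(g_i)>1/2\). Choose \(N_i\in\N\) so that no hom-value between points of \(M_i\) lies in \([r_{N_i},1/2)\). Then
\begin{equation}\label{eq:round}
 Y(p,q)\geq r_{N_i}\quad\Longrightarrow\quad Y(g_ig_ip,q)\geq\tfrac12.
\end{equation}
Indeed, let \(m\in M_i\) separate \(g_ig_ip\) from \(g_ip\), and let \(m'\in M_i\) separate \(g_iq\) from \(q\), both to degree at least \(1/2\). Then \(Y(m,m')\geq r_{N_i}\), and hence \(Y(m,m')\geq1/2\).

For \(N\geq N_i\) and \(h\in Z\), put
\[
 \Phi_{i,N}(h)(*)=g_ig_ig_ih(*),\qquad
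 \Phi_{i,N}(h)(y_n)=g_ih(y_{\min\{n,N\}}).
\]
The map \(\Phi_{i,N}(h)\) is monotone: use \(E_Y(g_i,\id_Y)\geq1/2\) for \(n\leq N\), and \eqref{eq:round} for \(n>N\). It is continuous because it is eventually constant on the chain. By continuity of composition and evaluation, the \(\Phi_{i,N}\) form a forward-Cauchy net in \(E_Z\) with limit \(\id_Z\), and so do their squares.

Given \(s<\fs(g_i)\), choose \(M\) with \(s_M(g_i)>s\). Classify the maps \(h\) by a choice of separating points in \(M\) for \(h(*),h(y_0),\dots,h(y_N)\). This finite partition shows that \(\Phi_{i,N}\) is \((1-s)\)-uniform. By \eqref{eq:cells} and Theorem~\ref{thm:CY}(ii), \(Z\) is quantitative FS.
\end{example}

This example does not decide whether \(\FS_T\) is maximal in \(\CONT_T\), and we leave that question open. By Theorem~\ref{thm:max}, a larger monoidal closed category could only add unpointed objects.

\section{Incompatible closed categories}\label{sec:many}

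Jung's theorem also says that two categories suffice to contain every Cartesian closed full subcategory of pointed continuous dcpos. This section shows that no countable list suffices in the quantitative setting.

\subsection{Objects that are symmetric at a given scale}

Fix \(0<a<1\). On a fuzzy ordered set \(X\), let \(\sim_a\) be the equivalence relation generated by the pairs \((x,y)\) with \(X(x,y)\wedge X(y,x)\geq a\). Monotone maps preserve \(\sim_a\).

\begin{definition}
Let \(\mathsf S_a\) be the full subcategory of \(\YC_{T,\bot}\) on the objects \(X\) satisfying the following conditions:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item \(X(x,y)=X(y,x)\) whenever \(x\sim_ay\);
\item \(\id_X\sim_ae\) in \(E_X\) for some \(e\) with finite image.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:Sa}
\(\mathsf S_a\) is a monoidal closed full subcategory of \(\CONT_{T,\bot}\), and it contains every \(P_r\).
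\end{proposition}

\begin{proof}
Let \(X\in\mathsf S_a\). Since \(x\sim_aex\) for all \(x\), there are finitely many \(\sim_a\)-classes. Let \((x_i)\) generate an ideal \(\varphi\) with supremum \(x\). Some class contains \(x_i\) for a cofinal set of indices. The limits below exist by \eqref{eq:upper} and Proposition~\ref{prop:facts}(ii), so they may be taken along that set. By (S1),
\[
 \varphi(x)=\lim_jX(x,x_j)=\lim_j\lim_kX(x_k,x_j)=\lim_j\lim_kX(x_j,x_k)=1.
\]
Thus \(\varphi=\down x\). Every ideal is principal, so \(w_X=X\) and \(X\) is continuous.

Let \(X,Y\in\mathsf S_a\), with maps \(e_X,e_Y\) as in (S2). The projections of \(X\otimes Y\) and the evaluations on \([X,Y]\) preserve \(\sim_a\), so both objects inherit (S1). Changing one map at a time gives
\[
 \id_{X\otimes Y}\sim_ae_X\otimes e_Y,
 \qquad
 \id_{[X,Y]}\sim_a(h\mapsto e_Y\circ h\circ e_X).
\]
Both maps on the right have finite image. For the second, note that \(e_Y\circ h\circ e_X\) is determined by a function \(e_X(X)\to e_Y(Y)\). Hence (S2) is inherited as well.

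Finally, every finite pointed object whose \(\sim_a\)-classes are singletons lies in \(\mathsf S_a\). This includes the singleton and the \(P_r\).
\end{proof}

\subsection{Failure of the classification}

The obstruction below is a quantitative version of the classical one in \cite[Lemma~4.3.1]{AbramskyJung1994}.

\begin{theorem}\label{thm:many}
Let \(T\) be a continuous \(t\)-norm. No monoidal closed full subcategory of \(\CONT_{T,\bot}\) contains two of the categories
\[
 \FS_{T,\bot},\qquad\mathsf S_a\quad(0<a<1).
\]
Consequently, if a family of monoidal closed full subcategories of \(\CONT_{T,\bot}\) has a member containing each such subcategory, then it has at least continuum many members.
\end{theorem}

\begin{proof}
Let \(N_a=\N\cup\{\bot\}\) have least element \(\bot\), with \(N_a(n,\bot)=0\) and \(N_a(m,n)=a\) for distinct \(m,n\in\N\). Forward-Cauchy nets in \(N_a\) are eventually constant. The map fixing \(\bot\) and sending \(\N\) to \(0\) witnesses (S2), so \(N_a\in\mathsf S_a\).

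Let \(Y_a=\{\bot,\gamma,\gamma',\top\}\) have least element \(\bot\), with \(\gamma,\gamma'\leq\top\) and \(Y_a(y,\bot)=0\) for \(y\neq\bot\). Let all remaining hom-values between distinct points equal \(a\). Then \(Y_a\) belongs to \(\FS_{T,\bot}\), and to \(\mathsf S_b\) for every \(b>a\). By Lemma~\ref{lem:smyth}, it suffices to show that \(H=[N_a,Y_a]\) is not continuous.

Every map that fixes \(\bot\) and sends \(\N\) into \(\{\gamma,\gamma',\top\}\) belongs to \(H\). Let \(h\) be the one with constant value \(\top\) on \(\N\). Let \(h_j\) and \(h_j'\) be obtained from \(h\) by changing the values at all \(n>j\) to \(\gamma\) and \(\gamma'\), respectively. Both sequences increase and have Yoneda limit \(h\).

Suppose that \(H\) is continuous. A net generating \(\Down h\) then contains a map \(g\) with \(w_H(g,h)>a\) and \(g(0)\neq\bot\). Since \(N_a(0,n)>0\), no \(g(n)\) is \(\bot\). The inequality \(w_H(g,h)>a\) gives some \(j\) with \(H(g,h_j)>a\) and \(H(g,h_j')>a\). For \(n>j\), the first inequality forces \(g(n)=\gamma\), and the second forces \(g(n)=\gamma'\). This is a contradiction.
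\end{proof}

For the G\"odel \(t\)-norm, all the categories in Theorem~\ref{thm:many} are Cartesian closed. Thus the maximality of FS-domains extends to every continuous \(t\)-norm, whereas the classification by two categories fails even in the Cartesian case.

\end{document}
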